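\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rgen}{r_{\mathrm{gen}}}
\newcommand{\rmax}{r_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The maximal $k$-rank of binary forms\\ and the shared-weight moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix integers $k,d\ge 2$ and an algebraically closed field of characteristic zero. A general binary form of degree $kd$ is a sum of $\lceil (kd+1)/(d+1)\rceil$ $k$-th powers of forms of degree $d$. We prove that at most three more summands suffice for \emph{every} form. Two more suffice if $d\geq 4$, and one more suffices unless $k$ lies in one of at most five residue classes modulo $d+1$. This determines the maximal $k$-rank of binary forms up to an absolute constant. In particular its value is not $k$, as had been conjectured by B.~Shapiro, whenever $k\ge 2d+8$. The proof reduces the question to a family of moment problems that share their weights, which we solve by Gaussian quadrature.
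\end{abstract}

\section{Motivation and statement of the problem}

Let $\F$ be an algebraically closed field with $\mathrm{char}(\F)=0$, and let $f\in\F[X,Y]$ be homogeneous of degree $kd$. The \emph{$k$-rank} $\rk_k(f)$ is the least $n$ for which
\[
f=g_1^k+\dots+g_n^k
\]
with forms $g_j$ of degree $d$. For $d=1$ this is the classical Waring rank, and for general $d$ its study was initiated in \cite{FOS}. Write $\rgen(k,d)$ for the $k$-rank of a general form, and $\rmax(k,d)$ for the largest $k$-rank of any form. The first number is given by a parameter count \cite[Theorem 2.3]{LORS}:
\begin{equation}\label{eq:gen}
\rgen(k,d)=\left\lceil\frac{kd+1}{d+1}\right\rceil=k-\left\lfloor\frac{k-1}{d+1}\right\rfloor .
\end{equation}
We refer to the computation of the second number as the \emph{maximal rank problem}. It is posed in \cite[Section 1.2]{FLOS}.

For $d=1$ the answer is classical: $\rmax(k,1)=k$, about twice the generic value, and the maximum is attained by $XY^{k-1}$; see \cite{Reznick}. In 2014, B.~Shapiro conjectured that $\rmax(k,d)=k$ for every $d$ \cite{FLOS,LORS}. The cases $k=2$ and $(k,d)=(3,2)$ were settled in \cite{FOS} and \cite{LORS}, respectively. A general theorem of G.~Blekherman and Z.~Teitler \cite{BT} gives $\rmax\le 2\rgen$. Very recently, D.~Brosch and B.~Shapiro \cite{BS} proved that $\rmax(k,d)\le k$ for all $k$ and $d$, and asked what should be expected of the gap between maximal and generic ranks. By \eqref{eq:gen}, their bound is exact when $d\ge k-1$. For smaller $d$ it leaves an interval of length $\lfloor (k-1)/(d+1)\rfloor$, which grows linearly with $k$. We show that, for $d\geq 2$, the maximal rank always lies within three units of the \emph{lower} end of this interval.

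One step of our proof resembles a step in V.~Noferini's computation of the Jordan form of a Fr\'echet derivative \cite[Section 4.2]{Noferini}. There, the derivative is viewed as a divided difference. Near a zero of order $k+1$, a unit is discarded and the divided difference is replaced by the complete homogeneous polynomial
\begin{equation}\label{eq:hk}
h_k(x,y)=\frac{x^{k+1}-y^{k+1}}{x-y},
\end{equation}
which leaves a question on Toeplitz matrices. The same polynomial appears in our analysis of the derivative $kG^{k-1}D$ of the power map $G\mapsto G^k$. The form $G^{k-1}D$ is a limit of sums of two $k$-th powers. If $d\ge2$, it can have zeros of order $k+1$, and its local model at such a zero is \eqref{eq:hk}. The normalized coefficients of that model are the moments of the Lebesgue measure on $[0,1]$, whose Hankel matrices are nonsingular. Thus a bounded number of summands can make an arbitrary form look, locally, like a general one. This is impossible when $d=1$.

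Let $\bar d\in\{0,1\}$ be the remainder of $d$ modulo $2$. We obtain the following results.
\begin{itemize}
\item[(i)] We solve $d$ truncated moment problems at once, with different nodes but with the same $n$ weights, in such a way that each weight accounts for one additional moment (Theorem \ref{thm:moment}).
\item[(ii)] We deduce that, for all $k,d\ge 2$,
\[
k-\left\lfloor\frac{k-1}{d+1}\right\rfloor\ \le\ \rmax(k,d)\ \le\ k+1-\left\lfloor\frac{k-5-\bar d}{d+1}\right\rfloor
\]
(Theorem \ref{thm:main}). The two sides differ by at most $3$, and by exactly $1$ for most $k$ when $d$ is large. We do not determine the exact value inside this interval.
\end{itemize}

Some of our tools are borrowed. Passing from a regular point of the power-sum map to nearby forms is a standard step, and such points also play a role in \cite{BS}. Concentrating the summands near $d$ points is an explicit version of the smoothing of combs of rational curves \cite[Section II.7]{Kollar}. Separating terms by their orders of magnitude is the basic device of tropical geometry \cite{MS}.

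Section \ref{sec:prelim} collects three reductions. Section \ref{sec:moment} is devoted to (i). In Section \ref{sec:rank} we prove (ii) and discuss what remains open, and Section \ref{sec:concl} concludes.

\section{Simplifying preliminaries}\label{sec:prelim}

For fixed $k,d,n$, the inequality $\rmax(k,d)\le n$ is a first-order statement about the field. By the Lefschetz principle we may therefore take $\F=\C$. Setting $(X,Y)=(t,1)$, we identify forms of degree $N$ with the space $\mathcal P_N$ of polynomials in $t$ of degree at most $N$. Scalar coefficients in front of $k$-th powers are harmless, since they can be absorbed.

A solution of $N$ analytic equations is called \emph{regular} if the Jacobian matrix has rank $N$ there. Regularity with respect to some of the unknowns implies regularity with respect to all of them. We use the implicit function theorem in the following form. If a system depends analytically on a parameter $\eps$ and has a regular solution for $\eps=0$, then it has a regular solution for every small $\eps$, which depends analytically on $\eps$ and tends to the given one.

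The first lemma allows us to count a derivative of the power map as two summands.

\begin{lemma}\label{lem:tangent}
Let $f\in\mathcal P_{kd}$. Suppose that the equation
\begin{equation}\label{eq:full}
\sum_{j=1}^n c_jg_j^k+G_1^{k-1}D_1+G_2^{k-1}D_2+G_3^{k-1}D_3=f
\end{equation}
has a regular solution in the unknowns $c_j\in\C$ and $g_j,G_r,D_r\in\mathcal P_d$. Then $\rk_k(f)\le n+6$.
\end{lemma}
\begin{proof}
Replace each $G_r^{k-1}D_r$ by $((G_r+\xi D_r)^k-G_r^k)/(k\xi)$. The new equation is polynomial in $\xi$ and reduces to \eqref{eq:full} at $\xi=0$. Hence it has a solution for some $\xi\ne0$.
\end{proof}

Next, we record the coefficients of the local model \eqref{eq:hk}.

\begin{lemma}\label{lem:coeff}
Let $u\neq0$ and $0\le m\le k$. The coefficients of $s^{k-m}$ in $(s+ux)^k$, $(s+u)^{k-1}$ and $(s+u)^{k+1}$ are equal to $\binom km u^m$ times, respectively,
\[
x^m,\qquad \frac{m}{ku},\qquad \frac{(k+1)u}{m+1}.
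\]
\end{lemma}
\begin{proof}
The first two claims follow from the binomial theorem. The third follows from the first, because
\[
(s+u)^{k+1}-s^{k+1}=u\,h_k(s+u,s)=(k+1)u\int_0^1(s+ux)^k\,dx. \qedhere
\]
\end{proof}

The last lemma provides all the genericity that we shall need from the form $f$.

\begin{lemma}\label{lem:indep}
Suppose that $f\in\C[t]$ is not the $k$-th power of a polynomial, and let $R_1,\dots,R_d\in\C(t_1,\dots,t_d)$ be nonzero. Then the functions $v_i=f(t_i)R_i^k$, $1\le i\le d$, are algebraically independent over $\C$.
\end{lemma}
\begin{proof}
Some root of $f$ has a multiplicity $p$ that is not divisible by $k$. After a translation, this root is $0$. Consider the $\Z^d$-valued valuation on $\C(t_1,\dots,t_d)$ that sends a polynomial to its lexicographically smallest exponent. The valuations of $v_1,\dots,v_d$ are the rows of $pI_d+kT$ for some integer matrix $T$. Every rational eigenvalue of $T$ is an integer, while $p/k$ is not, so $pI_d+kT$ is nonsingular. Distinct monomials in the $v_i$ thus have distinct valuations, and are linearly independent.
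\end{proof}

\section{The shared-weight moment problem}\label{sec:moment}

For $1\le i\le d$ and $1\le j\le n$, consider complex unknowns $c_j$ (the weights), $x_{ij}$ (the nodes), and $a_i,b_i,\lambda_i$. Put
\begin{equation}\label{eq:M}
M_i(m)=\sum_{j=1}^n c_jx_{ij}^m+a_i+b_im-\frac{\lambda_i}{m+1}.
\end{equation}
The weights are the only unknowns common to different values of $i$. Our aim is to make each sequence $M_i$ vanish on a long interval.

\begin{theorem}\label{thm:moment}
For $1\le i\le d$, let $L_i\ge0$ and $p_i\ge1$ be integers such that
\begin{equation}\label{eq:count}
p_i+n+L_i+2=k,\qquad L_1+\dots+L_d\le n.
\end{equation}
Then there is a nonempty Zariski open set $U\subseteq\C^d$ such that, for every $v\in U$, the system
\begin{align}
M_i(m)&=0 &&(1\le i\le d,\ p_i\le m\le k-1),\label{eq:low}\\
\lambda_i^kM_i(k)&=v_i &&(1\le i\le d)\label{eq:top}
\end{align}
has a regular solution with $\lambda_1\cdots\lambda_d\ne0$.
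\end{theorem}

In the proof, the sequence $M_i$ is allowed to choose $L_i$ of the weights. Each of them, together with its node, accounts for two equations. The remaining weights are imposed on $M_i$, and each of their nodes accounts for one equation. We first treat these two situations separately.

\subsection{A single block: Free and prescribed weights}

\begin{lemma}\label{lem:gauss}
Let $L\ge0$, and let $W$ be a set of $2L+2$ consecutive positive integers. The square system
\[
\sum_{j=1}^Lw_jy_j^m+a+bm-\frac1{m+1}=0\qquad(m\in W)
\]
in the unknowns $w_j,y_j,a,b$ has a regular solution with all $w_j>0$, for which the left hand side is nonzero at $m=\min W-1$ and at $m=\max W+1$.
\end{lemma}
\begin{proof}
Let $p=\min W$. The left hand side is $\mathcal E(y^m)$, where
\[
\mathcal E(P)=\sum_jw_jP(y_j)+aP(1)+bP'(1)-\int_0^1P(y)\,dy .
\]
Gaussian quadrature \cite[Sections 3.3 and 3.4]{Szego} provides distinct $y_j\in(0,1)$ and $\omega_j>0$ such that
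\[
\int_0^1 y^p(1-y)^2Q(y)\,dy=\sum_{j=1}^L\omega_jQ(y_j)\qquad\text{whenever }\deg Q<2L.
\]
Take $w_j=\omega_jy_j^{-p}(1-y_j)^{-2}>0$. For any $a$ and $b$, the functional $\mathcal E$ then annihilates all these polynomials $y^p(1-y)^2Q$. Choose $a,b$ so that it also annihilates $y^p$ and $y^{p+1}$. It follows that $\mathcal E(y^m)=0$ for all $m\in W$.

A left null vector of the Jacobian matrix is a polynomial $y^pQ$, with $\deg Q\le2L+1$, that has double zeros at $y_1,\dots,y_L,1$. This forces $Q=0$, so the solution is regular.

Finally, let $\Pi=(y-1)^2\prod_j(y-y_j)^2$. Both $\mathcal E(y^p\Pi)$ and $\mathcal E(y^{p-1}\Pi)$ are negative, as only the integral contributes. They are equal to $\mathcal E(y^{p+2L+2})$ and $\Pi(0)\mathcal E(y^{p-1})$, respectively.
\end{proof}

\begin{lemma}\label{lem:passenger}
Let $L\ge1$, $w_1,\dots,w_L>0$ and $z\ne0$. Let $W$ be a set of $L$ consecutive positive integers, and let $m_0$ be one of its endpoints. Write $S(m)=\sum_jw_jy_j^m$. The square system
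\[
S(m_0)=z,\qquad S(m)=0\quad(m\in W\setminus\{m_0\})
\]
has a regular solution $y\in\C^L$. For this solution, $S(\max W+1)\ne0$ if $m_0=\min W$, and $S(\min W-1)\ne0$ if $m_0=\max W$.
\end{lemma}
\begin{proof}
The $L-1$ homogeneous equations have a solution $y\ne0$. Let $\ell$ be the number of distinct nonzero values among the $y_j$. For $m\geq 1$, $S(m)$ is a combination of the $m$-th powers of these values with positive coefficients. By the Vandermonde determinant, $S$ cannot vanish at $\ell$ consecutive positive integers. Hence $\ell=L$, that is, the $y_j$ are distinct and nonzero.

By the same determinant, $S$ cannot vanish at any $L$ consecutive integers. This proves the last claim and shows that $S(m_0)\neq0$. Rescaling $y$, we achieve $S(m_0)=z$. The Jacobian matrix $(mw_jy_j^{m-1})$ is a Vandermonde matrix up to nonzero row and column factors.
\end{proof}

\subsection{Several blocks: Proof of Theorem \ref{thm:moment}}

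Partition $\{1,\dots,n\}$ into sets $\Gamma_0,\Gamma_1,\dots,\Gamma_d$ with $|\Gamma_i|=L_i$ for $i\ge1$. For $1\le i\le d$, let $\mathcal L_i$ consist of $i$ and of all $l$ with $\Gamma_l\ne\emptyset$. By \eqref{eq:count}, we can divide $\{p_i,\dots,k-1\}$ into intervals $W_{il}$, $l\in\mathcal L_i$, placed in increasing order of $l$, such that
\[
|W_{ii}|=2L_i+2,\qquad |W_{il}|=|\Gamma_l|\quad(l\ne i).
\]
We are going to rescale the unknowns so that the group $\Gamma_l$ dominates $M_i$ on $W_{il}$.

\subsubsection{Separation of scales}

Take rational numbers $0=\nu_0<\nu_1<\dots<\nu_d$. For $l\in\mathcal L_i$ define affine functions
\[
\varphi_{il}(m)=\nu_l+\sigma_{il}m
\]
by the following conditions. First, $\sigma_{ii}=0$. Second, if $l<l'$ are consecutive in $\mathcal L_i$, then $\varphi_{il}$ and $\varphi_{il'}$ agree at the point $m^*$, where $m^*=\max W_{il}$ if $l'\le i$ and $m^*=\min W_{il'}$ if $l\ge i$. Explicitly,
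\begin{equation}\label{eq:slopes}
\sigma_{il}-\sigma_{il'}=\frac{\nu_{l'}-\nu_l}{m^*}>0 .
\end{equation}
Replacing $\nu$ by a positive multiple, we assume that all $\nu_l$ and $\sigma_{il}$ are integers.

For $l\ne i$, call \emph{inner endpoint} of $W_{il}$ the endpoint closest to $W_{ii}$, and let $\hat l$ be the neighbor of $l$ in $\mathcal L_i$ in the direction of $i$. As $l$ grows, the slopes strictly decrease and the crossing points $m^*$ strictly increase. Therefore, for $m\in W_{il}$, the value $\varphi_{il}(m)$ is strictly smaller than all other values $\varphi_{il'}(m)$, with a single exception: at an inner endpoint it equals $\varphi_{i\hat l}(m)$. At $m=k$, the strict minimum is attained by the last index $l_i=\max\mathcal L_i$.

Introduce a parameter $\eta$ and new unknowns by
\[
\lambda_i=\eta^{\nu_i},\quad a_i=\eta^{\nu_i}a_i',\quad b_i=\eta^{\nu_i}b_i',\qquad
c_j=\eta^{\nu_l}w_j,\quad x_{ij}=\eta^{\sigma_{il}}y_{ij}\quad(j\in\Gamma_l),
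\]
and fix $w_j=1$ for $j\in\Gamma_0$. Then
\begin{equation}\label{eq:split}
M_i(m)=\sum_{l\in\mathcal L_i}\eta^{\varphi_{il}(m)}M_{il}(m),
\end{equation}
where
\[
M_{ii}(m)=\sum_{j\in\Gamma_i}w_jy_{ij}^m+a_i'+b_i'm-\frac1{m+1},\qquad
M_{il}(m)=\sum_{j\in\Gamma_l}w_jy_{ij}^m\quad(l\ne i).
\]
For $m\in W_{il}$, divide the equation $M_i(m)=0$ by $\eta^{\varphi_{il}(m)}$. The result is polynomial in $\eta$, and at $\eta=0$ it reads
\begin{equation}\label{eq:limit}
M_{il}(m)=\begin{cases}-M_{i\hat l}(m)&\text{if $l\ne i$ and $m$ is the inner endpoint of $W_{il}$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}

\begin{example}
Let $k=11$, $d=2$, $n=4$, $L_1=L_2=2$ and $p_1=p_2=3$. Then
\[
W_{11}=\{3,\dots,8\},\quad W_{12}=\{9,10\},\qquad W_{21}=\{3,4\},\quad W_{22}=\{5,\dots,10\}.
\]
For $(\nu_1,\nu_2)=(1,37)$, the functions $\varphi_{11}=1$ and $\varphi_{12}=37-4m$ cross at $m=9$, while $\varphi_{21}=1+9m$ and $\varphi_{22}=37$ cross at $m=4$.
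\end{example}

\subsubsection{Solution of \eqref{eq:low}}

For each $i$, the equations \eqref{eq:limit} on $W_{ii}$ involve only $a_i'$, $b_i'$ and the $w_j,y_{ij}$ with $j\in\Gamma_i$. Solve them by Lemma \ref{lem:gauss}. All the $w_j$ are now determined and positive, and $M_{ii}$ is nonzero at the two integers adjacent to $W_{ii}$.

Next, for each $i$, treat the intervals $W_{il}$ in order of increasing $|l-i|$. When $W_{il}$ is reached, $M_{i\hat l}$ is already known and is nonzero at the inner endpoint of $W_{il}$. Lemma \ref{lem:passenger} gives the $y_{ij}$, $j\in\Gamma_l$. It also shows that $M_{il}$ is nonzero just beyond the other end of $W_{il}$, so the process can continue. In particular, $M_{il_i}(k)\ne0$.

With this ordering of the equations and the unknowns, the Jacobian matrix of \eqref{eq:limit} is block triangular, and its diagonal blocks are nonsingular by the two lemmas. Hence the solution extends analytically to small $\eta$. For $\eta\ne0$ we obtain regular solutions of \eqref{eq:low} with all $\lambda_i\ne0$. By \eqref{eq:split}, they satisfy
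\begin{equation}\label{eq:orders}
\lambda_i^kM_i(k)=\eta^{\Omega_i(\nu)}(K_i+O(\eta)),\qquad K_i\ne0,\qquad \Omega_i(\nu)=k\nu_i+\varphi_{il_i}(k).
\end{equation}

\subsubsection{Solution of \eqref{eq:top}}

By \eqref{eq:slopes}, $\Omega_i$ is a linear form in $\nu_i,\dots,\nu_d$. The coefficient of $\nu_i$ is $k+1$ if $l_i=i$. Otherwise it is $k+k/\min W_{il'}$, where $l'$ is the successor of $i$ in $\mathcal L_i$. Thus the linear map $\Omega=(\Omega_1,\dots,\Omega_d)$ is triangular and invertible.

Let $Z$ be the smooth quasi-affine variety of regular solutions of \eqref{eq:low} with all $\lambda_i\ne0$, and let $\psi:Z\to\C^d$ have components $\lambda_i^kM_i(k)$. Suppose that a nonzero polynomial $Q$ vanishes on $\psi(Z)$. As $\Omega$ is invertible, by avoiding finitely many hyperplanes we can choose $\nu$ so that the numbers $\gamma\cdot\Omega(\nu)$, for $\gamma$ an exponent occurring in $Q$, are distinct. Along the solutions \eqref{eq:orders}, exactly one monomial of $Q$ then has lowest order in $\eta$, which is a contradiction.

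Consequently, $\psi$ is dominant on some component of $Z$. In characteristic zero, a dominant morphism is a submersion on a dense open subset \cite[Lemma III.10.5]{Hartshorne}. The image of that subset contains a nonempty Zariski open set $U$. A point of $Z$ at which $\psi$ is a submersion is a regular solution of \eqref{eq:low}--\eqref{eq:top}, and Theorem \ref{thm:moment} follows. \qed

\section{The maximal rank problem}\label{sec:rank}

We can now state our main result. Recall that $\bar d=0$ for even $d$ and $\bar d=1$ for odd $d$.

\begin{theorem}\label{thm:main}
For all $k,d\ge2$,
\begin{equation}\label{eq:main}
\rmax(k,d)\le k+1-\left\lfloor\frac{k-5-\bar d}{d+1}\right\rfloor=1+\left\lceil\frac{kd+5+\bar d}{d+1}\right\rceil .
\end{equation}
\end{theorem}

For $k\le5$, the right hand side exceeds $k$, so \eqref{eq:main} follows from the bound $\rmax\le k$ of \cite{BS}. For $k\geq 6$ our proof does not use \cite{BS}.

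\begin{corollary}\label{cor:gap}
Let $k,d\ge2$.
\begin{enumerate}
\item The difference $\rmax(k,d)-\rgen(k,d)$ is at most $3$, and at most $2$ if $d\ge4$.
\item It is at most $1$ unless $k$ is congruent modulo $d+1$ to one of $1,\dots,4+\bar d$.
\item If $k\ge2d+7+\bar d$, then $\rmax(k,d)<k$.
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:gen} and \eqref{eq:main}, the difference is at most
\[
1+\left\lfloor\frac{k-1}{d+1}\right\rfloor-\left\lfloor\frac{k-5-\bar d}{d+1}\right\rfloor\le1+\left\lceil\frac{4+\bar d}{d+1}\right\rceil .
\]
The two floors coincide when the remainder of $k-1$ modulo $d+1$ is at least $4+\bar d$. Under the assumption of the third item, the floor in \eqref{eq:main} is at least $2$.
\end{proof}

Two examples show the size of the improvement.

\begin{example}
For $(k,d)=(100,9)$, formula \eqref{eq:gen} and \cite{BS} give $91\le\rmax\le100$. Theorem \ref{thm:main} shows that $\rmax\in\{91,92\}$. Likewise, $\rmax(5j,4)\in\{4j+1,4j+2\}$ for every $j\ge1$.
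\end{example}

\begin{example}
It was also conjectured in \cite[Section 1.2]{FLOS} that $\rk_k(XY^{kd-1})=k$. For $d\ge2$ we have $XY^{kd-1}=(Y^{d-2})^k\,XY^{2k-1}$. Hence the case $d=2$ of Theorem \ref{thm:main} gives $\rk_k(XY^{kd-1})\le1+\lceil(2k+5)/3\rceil$, which is less than $k$ as soon as $k\ge11$.
\end{example}

We turn to the proof of Theorem \ref{thm:main}. Let $k\ge6$, and let $f\in\mathcal P_{kd}$. We may assume that $f$ is not the $k$-th power of a polynomial. Set
\[
e=\left\lfloor \frac d2\right\rfloor,\qquad L=\left\lfloor\frac{k-5-\bar d}{d+1}\right\rfloor\ge0,\qquad n=k-5-L .
\]
We must show that $\rk_k(f)\le n+6$. Take $(L_i,p_i)=(L,3)$ for $i\le2e$ and, if $d$ is odd, $(L_d,p_d)=(L+1,2)$. Since $dL+\bar d\le n$, the conditions \eqref{eq:count} hold. Let $U$ be the open set given by Theorem \ref{thm:moment}.

\subsection{Choice of the interpolation points}\label{sec:points}

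Let $I=\{1,\dots,e\}$ and $J=\{e+1,\dots,2e\}$. For distinct points $t_1,\dots,t_d$, put
\[
A=\prod_{i\in I}(t-t_i),\qquad B=\prod_{i\in J}(t-t_i),\qquad C=(t-t_d)^{\bar d},\qquad q=ABC,\qquad q_i=q'(t_i).
\]
Let $\tau_0=1$ if $d$ is even, and $\tau_0=A(t_d)^2/B(t_d)^2$ if $d$ is odd. Define
\[
\theta_i=\begin{cases}
A'(t_i)^2C(t_i)&\text{if } i\in I,\\
-\tau_0B'(t_i)^2C(t_i)&\text{if } i\in J,\\
(A^2-\tau_0B^2)'(t_d)&\text{if $d$ is odd and } i=d,
\end{cases}
\qquad\quad R_i=-\frac{(k+1)\theta_i}{q_i^2}.
\]
Each $R_i$ is a nonzero rational function of $t_1,\dots,t_d$. In the last case this is because $e\ge1$ and
\[
\theta_d=2A(t_d)^2\left(\sum_{i\in I}\frac1{t_d-t_i}-\sum_{i\in J}\frac1{t_d-t_i}\right).
\]
By Lemma \ref{lem:indep}, the rational map with components $f(t_i)R_i^k$ is dominant. We may therefore fix distinct points $t_i\in\C$ such that all $R_i$ are nonzero and
\begin{equation}\label{eq:v}
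v=\bigl(f(t_1)R_1^k,\dots,f(t_d)R_d^k\bigr)\in U .
\end{equation}

\subsection{Choice of the summands}

Let $\eps$ be a small parameter. Our unknowns are $c_j,x_{ij},u_i,\alpha_i,\beta_i$ for $1\le i\le d$ and $1\le j\le n$, together with $z_i$ for $i\in I\cup J$. Write $\rho_i=t_i-\eps u_i$, and define monic polynomials of degree $d$ by
\begin{gather*}
g_j=\prod_{i=1}^d(t-t_i+\eps u_ix_{ij}),\qquad G_3=q,\\
G_1=\prod_{i\notin J}(t-\rho_i)\prod_{i\in J}(t-t_i+\eps^3z_i),\qquad
G_2=\prod_{i\notin I}(t-\rho_i)\prod_{i\in I}(t-t_i+\eps^3z_i).
\end{gather*}
Let $A_\eps,B_\eps,C_\eps$ be obtained from $A,B,C$ by replacing each $t_i$ with $\rho_i$.

Let $H_1$ be the Hermite interpolant determined by
\[
H_1(\rho_i)=\eps^2\beta_i,\qquad H_1'(\rho_i)=\eps\alpha_i\qquad(i\notin J).
\]
Let $H_2$ be determined by the same conditions for $i\in J$ and, if $d$ is odd, by the further conditions $H_2(\rho_d)=H_2'(\rho_d)=0$. Both polynomials have degree at most $2(d-e)-1\le d$. Their coefficients are analytic near $\eps=0$ and divisible by $\eps$.

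If $d$ is even, let $\tau=1$. If $d$ is odd, let $\tau$ be the unique scalar for which the polynomial
\begin{equation}\label{eq:N}
N=\frac{G_1^{k-1}A_\eps^2-\tau G_2^{k-1}B_\eps^2}{C_\eps^{k-1}}
\end{equation}
vanishes at $\rho_d$. In both cases $\tau$ is analytic near $\eps=0$, where it takes the value $\tau_0$. Finally, put
\[
D_1=\frac{A_\eps^2C_\eps+H_1}{\eps}\in\mathcal P_d,\qquad D_2=\frac{-\tau B_\eps^2C_\eps+H_2}{\eps}\in\mathcal P_d,
\]
and
\[
E=\sum_{j=1}^nc_jg_j^k+G_1^{k-1}D_1+G_2^{k-1}D_2-\eps^kf\ \in\mathcal P_{kd}.
\]
When $H_1=H_2=0$, the terms $G_1^{k-1}D_1$ and $G_2^{k-1}D_2$ have zeros of order $k+1$ at the points $\rho_i$, for $i\in I$ and $i\in J$ respectively. For odd $d$, the choice of $\tau$ makes their sum vanish to that order at $\rho_d$.

\subsection{The local equations}

Below, $O(\eps^r)$ denotes $\eps^r$ times a polynomial in $s$ whose coefficients are analytic functions of $\eps$ and of the unknowns near $\eps=0$.

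\begin{proposition}\label{prop:local}
For $1\le i\le d$, we have modulo $s^{k-1}$
\begin{multline}\label{eq:local}
\eps^{-k}E(t_i+\eps s)\equiv q_i^k\sum_{j=1}^nc_j(s+u_ix_{ij})^k\\
+q_i^{k-1}\Bigl(\theta_i(s+u_i)^{k+1}+\alpha_i(s+u_i)^k+\beta_i(s+u_i)^{k-1}\Bigr)
+\kappa_iz_is^{k-2}-f(t_i)+O(\eps).
\end{multline}
Here $\kappa_i$ is a nonzero constant for $i\in I\cup J$. If $d$ is odd and $i=d$, the term in $z_i$ is absent.
\end{proposition}
\begin{proof}
Substitute $t=t_i+\eps s$, so that $t-\rho_i=\eps(s+u_i)$. We have $g_j=\eps q_i(s+u_ix_{ij})+O(\eps^2)$ and $f=f(t_i)+O(\eps)$. It remains to expand the two derivative terms.

Suppose first that $i\in I$. Then
\begin{equation}\label{eq:GH}
G_1=\eps q_i(s+u_i)+O(\eps^2),\qquad H_1=\eps^2\bigl(\alpha_i(s+u_i)+\beta_i\bigr)+O(\eps^3).
\end{equation}
The second formula is the Taylor expansion at $\rho_i$; it uses that the coefficients of $H_1$ are divisible by $\eps$. Moreover, $A_\eps^2C_\eps=\eps^2\theta_i(s+u_i)^2+O(\eps^3)$. Hence $\eps^{-k}G_1^{k-1}D_1$ equals the term of \eqref{eq:local} with factor $q_i^{k-1}$, up to $O(\eps)$. On the other hand,
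\[
G_2=\eps(s+\eps^2z_i)(q_i+O(\eps)),\qquad \eps D_2=-\tau_0B(t_i)^2C(t_i)+O(\eps).
\]
With $\gamma_i=-\tau_0q_i^{k-1}B(t_i)^2C(t_i)\ne0$, this gives
\[
\eps^{-k}G_2^{k-1}D_2=\eps^{-2}(s+\eps^2z_i)^{k-1}(\gamma_i+O(\eps))\equiv(k-1)\gamma_iz_is^{k-2}+O(\eps)\pmod{s^{k-1}}.
\]
This proves \eqref{eq:local} for $i\in I$. For $i\in J$ the two derivative terms exchange their roles, and the same computation applies with $\gamma_i=q_i^{k-1}A(t_i)^2C(t_i)$.

Now let $d$ be odd and $i=d$. By \eqref{eq:N},
\[
\eps\,(G_1^{k-1}D_1+G_2^{k-1}D_2)=C_\eps^kN+G_1^{k-1}H_1+G_2^{k-1}H_2 .
\]
At $\eps=0$ we have $N=(AB)^{k-1}(A^2-\tau_0B^2)$, whose derivative at $t_d$ is $q_d^{k-1}\theta_d$. Since $N(\rho_d)=0$, it follows that
\[
C_\eps^kN=\eps^{k+1}q_d^{k-1}\theta_d(s+u_d)^{k+1}+O(\eps^{k+2}).
\]
The expansions \eqref{eq:GH} still hold, and produce the terms in $\alpha_d$ and $\beta_d$. Finally, $G_2=O(\eps)$ and $H_2=O(\eps^3)$, so that $G_2^{k-1}H_2=O(\eps^{k+2})$. Division by $\eps^{k+1}$ completes the proof.
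\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the system requiring the coefficient of $s^{k-m}$ in $\eps^{-k}E(t_i+\eps s)$ to vanish for $1\le i\le d$ and $2\le m\le k$. By Proposition \ref{prop:local}, it extends analytically to $\eps=0$. On the set where all $u_i\ne0$, make the invertible change of unknowns
\[
\lambda_i=q_iR_iu_i=-\frac{(k+1)\theta_iu_i}{q_i},\qquad a_i=\frac{\alpha_i}{q_i},\qquad b_i=\frac{\beta_i}{kq_iu_i}.
\]
By Lemma \ref{lem:coeff}, the coefficient of $s^{k-m}$ in the sum of the first two terms of \eqref{eq:local} is $q_i^k\binom kmu_i^mM_i(m)$, with $M_i$ as in \eqref{eq:M}. Up to nonvanishing factors, the system at $\eps=0$ therefore consists of three sets of equations:
\begin{itemize}
\item for $p_i\le m\le k-1$, the equations \eqref{eq:low};
\item for $m=k$, the equations $q_i^ku_i^kM_i(k)=f(t_i)$, which are \eqref{eq:top} with $v$ as in \eqref{eq:v};
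\item for $m=2$ and $i\in I\cup J$, the equations $\kappa_iz_i+q_i^k\binom k2u_i^2M_i(2)=0$.
\end{itemize}
The first two sets do not involve the $z_i$, and they have a regular solution with all $u_i\ne0$ by Theorem \ref{thm:moment}. The third set then determines the $z_i$. As $\kappa_i\ne0$, we obtain a regular solution of the whole system at $\eps=0$, and hence one for some $\eps\ne0$. Fix this $\eps$.

The equations now say that $E$ vanishes to order at least $k-1$ at every $t_i$. In other words, we have a regular zero of $E$ viewed as a map to $\mathcal P_{kd}/q^{k-1}\mathcal P_d$. Adjoin $D_3\in\mathcal P_d$ to the unknowns. Then $E+q^{k-1}D_3=0$ has a regular solution as an equation in $\mathcal P_{kd}$. By the chain rule, so does \eqref{eq:full} with $\eps^kf$ in place of $f$. Lemma \ref{lem:tangent} gives
\[
\rk_k(f)=\rk_k(\eps^kf)\le n+6=k+1-L. \qedhere
\]
\end{proof}

\begin{remark}
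The assumption $d\ge2$ enters in Subsection \ref{sec:points}. For $d=1$ we would have $A=B=1$ and $\theta_1=0$, so the model $h_k$ would disappear from \eqref{eq:local}. This is consistent with $\rmax(k,1)=k$.
\end{remark}

\subsection{The remaining gap: A discussion and an open problem}

The constants in Corollary \ref{cor:gap} cannot all be replaced by $0$. Indeed, $\rgen(4,2)=3$, whereas $\rk_4(XY^7)=4$ \cite[Section 4]{LORS}.

Our construction also has a loss of its own. The points $t_1,\dots,t_d$ are only required to lie in a dense open set, so the decompositions that we produce move in families with at least $d$ parameters. This is roughly the number of parameters carried by one summand, and it explains the term $1$ in \eqref{eq:main}. Removing that term would require a different way of meeting the condition \eqref{eq:v}.

\begin{problem}
Is $\rmax(k,d)\le\rgen(k,d)+1$ for all $k,d\ge2$? For which pairs with $d<k-1$ do the two ranks coincide?
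\end{problem}

\section{Conclusions and future outlook}\label{sec:concl}

We determined the maximal $k$-rank of binary forms up to an additive constant that depends on neither $k$ nor $d$. The factor of two between the maximal and the generic Waring rank of binary forms turns out to be peculiar to powers of linear forms: for $d\ge2$ the two ranks differ by at most three. The equality $\rmax(k,d)=k$ holds for $k\le d+1$ by \cite{BS} and, when $d\geq 2$, fails for $k\ge2d+7+\bar d$. The intermediate range remains open in general. It would also be interesting to know whether the gap stays bounded for forms in more variables, and to extend Theorem \ref{thm:main} to fields of characteristic larger than $k+1$, where the positivity of Gaussian weights is not available.

\end{document}
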